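\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ak}{\mathbb{A}}
\newcommand{\Lp}{{L^{\dagger}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}

\title{Resistance colourings need not determine the number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The resistance-based Weisfeiler--Leman test colours the vertices of a connected graph by repeatedly comparing their effective resistances to each colour class. Flora, Black, Wong and Nayyeri conjectured that it misses some pair of unweighted graphs that classical colour refinement separates, and Khan and Haidar asked whether it determines the degrees. We prove the conjecture by showing that the test does not determine even the number of edges. This remains true when the test is given the first $k$ powers of the Laplacian pseudoinverse, for any $k$, and the examples have bounded degree and $O(k^2\log k)$ vertices. Thus $\Omega(\sqrt{n/\log n})$ harmonic distances are needed to match colour refinement on $n$ vertices, while $2n$ are known to suffice. We also show that the stable colour of a vertex determines its degree up to a constant factor, but not up to a factor $1+o(1)$, and that the vertices of one colour can induce any graph. Finally, for every $k$ we construct a connected non-regular graph in which the first $k$ powers of the Laplacian pseudoinverse all have constant diagonal. The case $k=2$ answers a further question of Khan and Haidar.
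\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph with Laplacian $L$, and let $\Lp$ be the Moore--Penrose inverse of $L$. For vertices $u,v$ and an integer $j\ge1$, put
\[
r^{(j)}_{uv}=(e_u-e_v)^\top(\Lp)^j(e_u-e_v).
\]
Then $r_{uv}=r^{(1)}_{uv}$ is the effective resistance \cite{KR}, and the square root of $r^{(j)}_{uv}$ is the $j$-harmonic distance \cite{BLWN}. The full resistance matrix determines $G$. In applications, however, one works with vertex invariants extracted from it, such as its row sums, the resistance curvature \cite{DL} or the features computed by a graph transformer \cite{ZLWH}. It is then far from clear whether the degree of a vertex can be recovered.

Zhou, Wang and Bu \cite{ZWB} asked whether a graph must be regular if $\Lp$ has constant diagonal. Khan and Haidar \cite{KH} recently showed that it need not be. They proved that constant diagonals of $\Lp,\dots,(\Lp)^{m-1}$ force walk-regularity, where $m$ counts the distinct nonzero eigenvalues of $L$. They also made a conjecture under which the first two powers would force regularity for every $m$. Their last open question asks whether this is so and, more generally, which resistance-based vertex invariants determine the degree.

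A much finer invariant was introduced by Zhang, Luo, Wang and He \cite{ZLWH}. Their \emph{resistance test} repeatedly recolours each vertex $v$ by the multiset of pairs $(r_{vu},\text{colour of }u)$. It captures the distinguishing power of graph transformers that use resistance as a positional encoding; see also \cite{BWMNW}. Replacing $r_{vu}$ by $(r^{(1)}_{vu},\dots,r^{(k)}_{vu})$ gives the \emph{$[k]$-harmonic test} of Flora, Black, Wong and Nayyeri \cite{FBWN}. They proved that on $n$ vertices the $[2n]$-harmonic test is at least as strong as classical colour refinement ($1$-WL). They also found \emph{weighted} graphs that are separated by the weighted form of $1$-WL but not by the resistance test, and conjectured that unweighted examples exist \cite[Section~4.3]{FBWN}. Whether the stable resistance colouring refines the degree partition is recorded as open in \cite[Section~8]{KH}.

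We settle these questions for every $k$. We begin with what the resistance test does detect.

\begin{introtheorem}\label{thm:forced}
Let $u$ and $v$ be vertices, of one connected graph or of two, that have the same stable colour in the resistance test.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item For every stable colour other than their own, $u$ and $v$ have equally many neighbours of that colour.
\item Their degrees satisfy $d_u+1<(1+\sqrt2)(d_v+1)$.
\end{enumerate}
\end{introtheorem}

The test can therefore fall short of $1$-WL only by miscounting edges inside a colour class. Our main result is that this happens, even when many harmonic distances are available.

\begin{introtheorem}\label{thm:existence}
There is an absolute constant $C$ with the following property. For every $k\ge1$ and every $n\ge Ck^2\log(2k)$, there are two connected simple graphs on $n$ vertices, of maximum degree at most $C$, that have different numbers of edges and are not distinguished by the $[k]$-harmonic test.
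\end{introtheorem}

Since $1$-WL separates such graphs in its first round, the case $k=1$ proves the conjecture of Flora et al. Example~\ref{ex:471} gives an explicit pair for this case, with $471$ vertices and with $1900$ and $1899$ edges. The proof rests on a local switching that inserts an edge between two vertices without changing their rows in $\Lp,\dots,(\Lp)^k$. Many such switchings can be made independently, and this hides an arbitrary graph inside a colour class.

\begin{introtheorem}\label{thm:far}
For every $k\ge1$ there is a positive integer $c$, bounded independently of $k$, for which the following holds. For every $q\ge2$ there are connected simple graphs $G_F$ on a common vertex set, one for each graph $F$ on $\{a_1,\dots,a_q\}$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item the vertices $a_1,\dots,a_q$ induce $F$ in $G_F$, and $a_i$ has degree $c(q-1)+d_F(a_i)$ in $G_F$;
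\item the $[k]$-harmonic test distinguishes no two of the graphs $G_F$, and it gives $a_1,\dots,a_q$ the same stable colour.
\end{enumerate}
\end{introtheorem}

Thus one colour class can carry arbitrarily many degrees. Comparing the empty graph $F$ with the complete graph gives vertices of equal colour and arbitrarily large degrees in the ratio $1+1/c$. So Theorem~\ref{thm:forced}(ii) is best possible apart from the value of the constant.

These graphs have several colour classes, so they do not answer the question about constant diagonals. For that we use a second construction.

\begin{introtheorem}\label{thm:diagonal}
For every $k\ge1$ there is a connected non-regular simple graph in which each of $\Lp,(\Lp)^2,\dots,(\Lp)^k$ has constant diagonal.
\end{introtheorem}

The case $k=1$ is due to Khan and Haidar. Theorem~\ref{thm:diagonal} shows that the number $m-1$ in their characterisation of walk-regularity cannot be replaced by any constant, even if the conclusion is weakened to regularity.

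Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:forced} proves Theorem~\ref{thm:forced}. The switching is developed in Section~\ref{sec:switch} and applied in Sections~\ref{sec:existence} and~\ref{sec:far} to prove Theorems~\ref{thm:existence} and~\ref{thm:far}. Section~\ref{sec:diagonal}, which can be read on its own, proves Theorem~\ref{thm:diagonal}. Section~\ref{sec:consequences} lists consequences and open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and unweighted. We write $n$ for the number of vertices, $J$ for the all-ones matrix, $\one_S$ for the indicator vector of a set $S$, and $R=(r_{uv})$ for the resistance matrix. The definition of $r_{uv}$ and the identity $\Lp\one=0$ give
\begin{equation}\label{eq:basic}
\Lp=-\tfrac12(I-J/n)\,R\,(I-J/n),\qquad \sum_u r_{uv}=n\Lp_{vv}+\tr\Lp .
\end{equation}
We also use the following bound for distinct vertices (see \cite{CFS} or \cite[Lemma~2.7]{KH}):
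\begin{equation}\label{eq:dirichlet}
r_{uv}\ge\frac1{d_u+1}+\frac1{d_v+1}.
\end{equation}

\begin{definition}[harmonic test]
The \emph{$[k]$-harmonic test} starts from a constant colouring $c_0$ of a connected graph and sets
\[
c_{t+1}(v)=\Bigl(c_t(v),\ \ms{\bigl(r^{(1)}_{vu},\dots,r^{(k)}_{vu},c_t(u)\bigr):u\in V}\Bigr).
\]
Two vertices have the same \emph{stable colour} if their colours agree for all $t$. Two graphs are \emph{distinguished} if their multisets of colours differ for some $t$. The resistance test is the case $k=1$.
\end{definition}

To treat $k$ powers at once, we compute in the ring $\Ak=\R[z]/(z^k)$, extending scalars from $\R$ to $\Ak$ without comment. A square matrix over $\Ak$ is invertible whenever its constant term is. The \emph{Green matrix} of a connected graph is
\[
\Gr=(L+J/n+zI)^{-1}=\frac{J}{n(1+z)}+\sum_{j=1}^k(-z)^{j-1}(\Lp)^j .
\]

\begin{lemma}\label{lem:criterion}
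Consider a family of connected graphs on a set $V$, and a partition of $V$. Suppose that, for all parts $C$ and $C'$, the entry $\Gr_{vv}$ and the multiset $\ms{\Gr_{vu}:u\in C'}$ are the same for all $v\in C$ and all graphs in the family. Then the stable colour of a vertex in the $[k]$-harmonic test depends only on its part, and not on the graph. In particular, no two graphs in the family are distinguished.
\end{lemma}

\begin{proof}
We have $\Gr_{vv}+\Gr_{uu}-2\Gr_{vu}=\sum_{j=1}^k(-z)^{j-1}r^{(j)}_{vu}$. Hence the multiset of tuples $(r^{(1)}_{vu},\dots,r^{(k)}_{vu})$ with $u\in C'$ depends only on $C'$ and on the part containing $v$. By induction on $t$, the colour $c_t(v)$ depends only on that part.
\end{proof}

Finally, we recall the Schur complement formula. For a symmetric matrix over $\Ak$ whose constant term is positive definite,
\begin{equation}\label{eq:schur}
\begin{pmatrix}M_1&-P\\-P^\top&M_0\end{pmatrix}^{-1}
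=\begin{pmatrix}M_1^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}\Omega\\I\end{pmatrix}S^{-1}\begin{pmatrix}\Omega\\I\end{pmatrix}^{\!\top},
\end{equation}
where $\Omega=M_1^{-1}P$ and $S=M_0-P^\top\Omega$.

\section{What the resistance colouring determines}\label{sec:forced}

Part (i) of Theorem~\ref{thm:forced} is linear algebra. For part (ii) we adapt the comparison of smallest resistances in \cite[Proposition~7.4]{KH} to a single colour class.

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
(i) Let $u$ lie in $G$ and $v$ in $H$, where $G=H$ is allowed. As $u$ and $v$ have the same stable colour, each stable colour occurs equally often in $G$ and in $H$. Moreover, the multiset of resistances from a vertex $x$ of either graph to the vertices of a given colour depends only on the colour of $x$.

In each graph let $X$ be the matrix whose columns are the indicator vectors of the colour classes. Then $RX=XT_1$ and $JX=XT_2$, with the same matrices $T_1,T_2$ for $G$ and $H$. By \eqref{eq:basic}, $(\Lp+J/n)X=XT_3$ with a common matrix $T_3$. Since $X$ has full column rank and $(\Lp+J/n)^{-1}=L+J/n$, the matrix $T_3$ is invertible and
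\[
LX=X(T_3^{-1}-T_2/n).
\]
If $x$ does not have colour $C$, the $(x,C)$ entry of $LX$ is minus the number of neighbours of $x$ of colour $C$. This proves (i).

(ii) Let $C$ be the colour of $u$ and $v$. Let $\Delta$ and $\delta$ be the largest and smallest degrees of vertices of colour $C$ in the two graphs; we may assume that $\Delta>\delta$. By (i), a vertex $x$ of colour $C$ and degree $\Delta$ has at least $\Delta-\delta$ neighbours of colour $C$. The least resistance $\rho$ from a vertex of colour $C$ to another vertex of that colour does not depend on the first vertex.

The $(x,x)$ entry of $L\Lp=I-J/n$ reads
\[
\sum_{y\sim x}(\Lp_{xx}-\Lp_{xy})=1-\frac1n .
\]
Every term is nonnegative: $L\Lp e_x$ is negative away from $x$, so $\Lp e_x$ attains its maximum at $x$. If $y$ has colour $C$, then $\Lp_{yy}=\Lp_{xx}$ by \eqref{eq:basic}, and its term equals $r_{xy}/2\ge\rho/2$. Together with \eqref{eq:dirichlet} at a vertex of degree $\delta$, this gives
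\[
\frac1{\delta+1}+\frac1{\Delta+1}\le\rho<\frac2{\Delta-\delta}.
\]
For $\xi=(\Delta+1)/(\delta+1)$ we obtain $\xi-1/\xi<2$, that is, $\xi<1+\sqrt2$.
\end{proof}

\section{Loads and switches}\label{sec:switch}

Our switching is in the spirit of that of Godsil and McKay \cite{GM}, but it preserves part of the Green matrix in place of the spectrum. It needs auxiliary subgraphs with a prescribed response in $\Ak$, which we construct first.

\subsection{Loads with a prescribed response}

\begin{definition}[load]
A \emph{load} is a graph $X$ together with a set $T_X$ of \emph{roots} that meets every component, and an integer $\theta_X\ge4$. Its \emph{response} is
\[
g_X=\one_{T_X}^\top M_X^{-1}\one_{T_X}\in\Ak,\qquad\text{where}\quad M_X=L_X+\theta_X\operatorname{diag}(\one_{T_X})+zI .
\]
\end{definition}

A load will always be placed in a larger graph so that each root has $\theta_X$ neighbours outside it and the other vertices have none. Then $M_X$ is a principal submatrix of $L+zI$.

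The next lemma is a pigeonhole argument of the kind used for the Prouhet--Tarry--Escott problem and by Bloch and P\'olya \cite{BP}. We apply it to the continued fraction of a resistor--capacitor ladder.

\begin{lemma}\label{lem:ladder}
For every $k\ge1$ there are loads $X_1,\dots,X_4$ and integers $t,t'\in\{1,4\}$ such that
\begin{equation}\label{eq:relations}
4g_{X_1}-g_{X_2}=2\qquad\text{and}\qquad t\,g_{X_3}-t'g_{X_4}=z/2\qquad\text{in }\Ak.
\end{equation}
Each $X_i$ has $O(k^2\log(2k))$ vertices, at most $16$ roots, maximum degree at most $16$, and $\theta_{X_i}\in\{4,8\}$.
\end{lemma}

\begin{proof}
Consider a word $(m_1,c_1)\cdots(m_\ell,c_\ell)$ over one of the two alphabets
\[
\{(8,64),(8,32)\}\qquad\text{and}\qquad\{(8,64),(16,64)\},
\]
and put $m_{\ell+1}=8$. Take disjoint sets $C_2,\dots,C_{\ell+1}$ with $|C_i|=m_i$. For $2\le i\le\ell$, join $C_i$ to $C_{i+1}$ by a biregular bipartite graph with $c_i$ edges. This gives a load $X$ with $T_X=C_2$ and $\theta_X=c_1/m_2\in\{4,8\}$. Define elements of $z\Ak$ by
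\[
y_{\ell+1}=8z,\qquad y_i=m_iz+c_i-\frac{c_i^2}{c_i+y_{i+1}}\quad(1\le i\le\ell).
\]
The solution of $M_Xf=\one_{T_X}$ takes a constant value $f_i$ on each $C_i$. Summing the equations over each set and eliminating from the far end gives $(c_{i-1}+y_i)f_i=c_{i-1}f_{i-1}$ for $i\ge3$, and $(c_1+y_2)f_2=m_2$. Hence $g_X=m_2^2/(c_1+y_2)$, and
\begin{equation}\label{eq:firstletter}
y_1=m_1z+c_1-\theta_X^2g_X .
\end{equation}

We now count the possible values of $y_1$. Put $x=z/8$. Then $y_i=64P_i/Q_i$, where $P_{\ell+1}=x$, $Q_{\ell+1}=1$ and
\[
Q_i=Q_{i+1}+\frac{64}{c_i}P_{i+1},\qquad P_i=P_{i+1}+\frac{m_i}{8}\,xQ_i .
\]
The factors $64/c_i$ and $m_i/8$ lie in $\{1,2\}$, so $P_i$ and $Q_i$ are polynomials in $x$ with nonnegative integer coefficients. Evaluate these polynomials at $x=\ell^{-2}$. The quantity $\max\{\ell P_i,Q_i\}$ equals $1$ for $i=\ell+1$ and grows by a factor of at most $(1+2/\ell)^2$ at each step, so it stays below $e^4<55$. The coefficients of $x^j$ in $P_1$ and $Q_1$ are therefore less than $55\ell^{2j}$. For $\ell\ge55$, it follows that $y_1$ takes at most
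\[
\prod_{j=0}^{k-1}(55\ell^{2j})^2\le\ell^{2k^2}
\]
values in $\Ak$. This is less than $2^\ell$ for some $\ell=O(k^2\log(2k))$, and then two distinct words over the chosen alphabet have the same $y_1$.

For a fixed letter, the map $y_{i+1}\mapsto y_i$ is injective on $z\Ak$. We may thus delete the common prefix of the two words and assume that their first letters differ. For the first alphabet, \eqref{eq:firstletter} now gives loads with
\[
64-64g_{X_1}=32-16g_{X_2}.
\]
For the second it gives loads with
\[
16z-\theta_{X_3}^2g_{X_3}=8z-\theta_{X_4}^2g_{X_4}.
\]
Dividing both identities by $16$ yields \eqref{eq:relations}.
\end{proof}

\begin{corollary}\label{cor:data}
Let $w=41$ and $D=30000$. For every $k\ge1$ there is a finite list $\mathcal X$ of loads from Lemma~\ref{lem:ladder}, with repetitions allowed and with a sign $\sigma_X\in\{\pm1\}$ attached to each entry, such that
\begin{equation}\label{eq:data}
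\sum_{X\in\mathcal X}(2w\sigma_X+1)\,g_X=D+z\qquad\text{and}\qquad\sum_{X\in\mathcal X}|T_X|+2w+3\le D .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:relations}, $D+z=\sum_{i=1}^4e_ig_{X_i}$ with integers $e_i$ satisfying $\sum|e_i|\le5D/2+16$. Since $83$ and $81$ are coprime, we can write $e_i=83n_i^+-81n_i^-$ with nonnegative integers $n_i^\pm$. In the smallest solution $n_i^+<81$ or $n_i^-<83$, so $n_i^++n_i^-\le|e_i|/81+170$. Take $n_i^+$ copies of $X_i$ with sign $1$ and $n_i^-$ copies with sign $-1$. The identity holds, and the number of roots is at most $16\bigl((5D/2+16)/81+680\bigr)<26000$.
\end{proof}

\subsection{The switch}

Fix positive integers $w,D$ and a signed list $\mathcal X$ satisfying \eqref{eq:data}.

\begin{definition}[switch]\label{def:switch}
Let $A_+,A_-,B_+,B_-$ be disjoint sets of \emph{terminals}, with $|A_\pm|=1$ and $|B_+|=|B_-|\in\{1,2\}$. Put $A=A_+\cup A_-$ and $B=B_+\cup B_-$. For each \emph{label} $(\alpha,\beta)\in\{\pm1\}^2$ take two copies $U_{\alpha,\beta}$ and $U'_{\alpha,\beta}$ of $\{1,\dots,w\}$, and let $U$ and $U'$ be their unions over all labels. For each $u\in U\cup U'$ and $X\in\mathcal X$ take a copy $X(u)$ of $X$, whose vertices inherit the label of $u$.

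The labelled vertices form the \emph{interior} $Y$. It is divided into \emph{layers}: the sets $U$ and $U'$ and, for each vertex of each $X\in\mathcal X$, the set of its copies over $u\in U$ and the set of its copies over $u\in U'$. The \emph{switch in state} $\eta\in\{\pm1\}$ has the following edges:
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item the edges of each $X(u)$, and all edges from its roots to $\{u\}\cup A_{\sigma_X\alpha}\cup B_{\sigma_X\beta}$, where $(\alpha,\beta)$ is the label of $u$;
\item all edges from $U_{\alpha,\beta}$ to $U_{\eta\alpha,-\eta\beta}\cup U'_{\eta\alpha,-\eta\beta}\cup A_{-\eta\alpha}\cup B_{\eta\beta}$, and all edges from $U'_{\alpha,\beta}$ to $U'_{-\eta\alpha,\eta\beta}$;
\item if $\eta=1$, all edges from $B_+$ to $B_-$; if $\eta=-1$, the edge from $A_+$ to $A_-$ and all edges inside $B_+$ and inside $B_-$;
\item edges to new \emph{padding vertices}, each joined to the whole of one layer, so many that every vertex of $U\cup U'$ has degree $D$ and every root of $X(u)$ has $\theta_X$ neighbours outside $X(u)$.
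\end{enumerate}
A graph \emph{contains} the switch if the switch is a subgraph and includes every edge that meets $Y$, lies inside $A$ or lies inside $B$.
\end{definition}

The padding is possible by \eqref{eq:data} and because $\theta_X\ge4$, and it does not depend on $\eta$.

Three symmetries can be read off from the definition. Negating $\alpha$ and exchanging $A_+$ with $A_-$ is an automorphism in either state. So is negating $\beta$ and exchanging $B_+$ with $B_-$. We call these two maps the \emph{flips}. Thirdly, the permutation $\tau$ of $Y$ that turns the label $(\alpha,\beta)$ into $(\beta,\alpha)$ carries the graph induced on $Y$ in one state to the graph induced in the other. If $|B_\pm|=1$, then $\tau$ together with the exchange of $A_\pm$ and $B_\pm$ is an isomorphism between the two states of the whole switch.

\begin{proposition}\label{prop:switch}
Suppose that two connected graphs contain a switch and differ only in its state. Then their Green matrices agree outside $Y\times Y$.
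\end{proposition}

\begin{proof}
Regard $\alpha$ and $\beta$ as functions on $Y$, extended by zero. Let $Z_a$ and $Z_b$ consist of the functions $\alpha\psi$ and $\beta\psi$, respectively, with $\psi$ constant on layers. Every layer carries the four labels equally often. Hence $Z_a$ and $Z_b$ are orthogonal to each other and to the functions that are constant on layers. Both are invariant under the principal submatrix $L_Y$ of $L$. Put
\[
Z=Z_a\oplus Z_b,\qquad a=\one_{A_+}-\one_{A_-},\qquad b=\one_{B_+}-\one_{B_-}.
\]
We apply \eqref{eq:schur} to $L+J/n+zI$ and the decomposition $Z\oplus Z^\perp$. The first block is $M_1=(L_Y+zI)|_Z$, and the first term of \eqref{eq:schur} is supported on $Y\times Y$. It therefore suffices to show that $\Omega$ and $S$ do not depend on $\eta$.

We first find $P$ and $M_0$. Let $\sigma$ be the function that equals $\sigma_X$ on the roots of each $X(u)$ and vanishes elsewhere, and put
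\[
p_a=\alpha\,(\sigma-\eta\one_U),\qquad p_b=\beta\,(\sigma+\eta\one_U).
\]
The neighbourhood in $Y$ of a terminal in $A_\pm$ has indicator $\frac12(|\sigma|+\one_U\pm p_a)$. For a terminal in $B_\pm$ the same holds with $p_b$. Since padding vertices are joined to whole layers,
\[
P=\tfrac12(p_aa^\top+p_bb^\top).
\]
The condition $(\alpha',\beta')=(\eta\alpha,-\eta\beta)$ has indicator
\[
\tfrac14(1-\alpha\alpha'\beta\beta')+\tfrac\eta4(\alpha\alpha'-\beta\beta'),
\]
so the part of $L_Y$ that depends on $\eta$ vanishes on $Z^\perp$. The Laplacian of the edges (E3) in state $1$ exceeds that in state $-1$ by $bb^\top-aa^\top$. The other edges contribute the same degrees in both states. Consequently
\begin{equation}\label{eq:M0}
M_0-\tfrac\eta2(bb^\top-aa^\top)\quad\text{does not depend on }\eta .
\end{equation}

Next put $h=1/(2w)$. Let $\varphi$ equal $h$ on $U\cup U'$ and $(\sigma_X+h)M_X^{-1}\one_{T_X}$ on each $X(u)$. This function is constant on layers and independent of $\eta$. We claim that
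\begin{equation}\label{eq:potential}
(L_Y+zI)(\alpha\varphi)=p_a,\qquad (L_Y+zI)(\beta\varphi)=p_b .
\end{equation}
On $X(u)$ both identities reduce to $M_X\varphi-h\one_{T_X}=\sigma_X\one_{T_X}$. At a vertex $u\in U\cup U'$, the diagonal term and the roots adjacent to $u$ contribute a multiple of
\[
(D+z)h-\sum_{X\in\mathcal X}(\sigma_X+h)g_X,
\]
which is zero by \eqref{eq:data}. If $u\in U$ has label $(\alpha,\beta)$, its other $2w$ neighbours in $Y$ have label $(\eta\alpha,-\eta\beta)$. They contribute $-\eta\alpha$ to the first identity and $\eta\beta$ to the second, as required. If $u\in U'$, its other neighbours in $Y$ form two sets of size $w$ with opposite labels, whose contributions cancel. This proves \eqref{eq:potential}.

It follows that $\Omega=\frac12\bigl((\alpha\varphi)a^\top+(\beta\varphi)b^\top\bigr)$, which does not depend on $\eta$. Finally, put $\kappa=\sigma^\top\varphi$. Since $|U|h=2$,
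\begin{equation}\label{eq:kappa}
p_a^\top(\alpha\varphi)=\kappa-2\eta,\qquad p_b^\top(\beta\varphi)=\kappa+2\eta .
\end{equation}
Thus $P^\top\Omega=\frac\kappa4(aa^\top+bb^\top)+\frac\eta2(bb^\top-aa^\top)$. By \eqref{eq:M0}, $S=M_0-P^\top\Omega$ does not depend on $\eta$ either.
\end{proof}

\section{Existence: graphs with different numbers of edges}\label{sec:existence}

When $|B_\pm|=2$, rule (E3) contributes four edges in state $1$ and three in state $-1$. The other rules contribute equally many edges in both states. To prove Theorem~\ref{thm:existence}, we must still control the block $Y\times Y$ of the Green matrix. We do so by making $A$ and $B$ electrically alike, as seen from $Y$, despite their different sizes.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take the switch given by Corollary~\ref{cor:data}, with $|B_\pm|=2$, and extend it in three steps.
\begin{enumerate}[leftmargin=2em]
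\item Attach $t$ copies of $X_3$ to each of $A_+$ and $A_-$, and $t'$ copies of $X_4$ to each of $B_+$ and $B_-$, by joining the roots to the whole terminal set. Bring each of these roots up to its prescribed number of outside neighbours with new vertices, each adjacent to that root and to its counterpart at the opposite terminal set.
\item Let $D_A$ be the number of neighbours that a vertex of $A$ has outside $A$, and define $D_B$ likewise. Add new vertices, each adjacent exactly to $A$ or exactly to $B$, as few as are needed to make $D_B=2D_A$.
\item Attach a path to one padding vertex of $U'$ so that the total number of vertices is $n$.
\end{enumerate}
The number of loads and of all other vertices used before step 3 is bounded by an absolute constant. So step 3 is possible for $n\ge Ck^2\log(2k)$, and the maximum degree is bounded. We obtain connected graphs $G_+$ and $G_-$, one for each state, with $|E(G_+)|=|E(G_-)|+1$. Write $L_\pm$ and $\Gr^\pm$ for their Laplacians and Green matrices. Both flips extend to automorphisms of both graphs.

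Extend $\tau$ by the identity outside $Y$. We claim that
\begin{equation}\label{eq:tau}
\Gr^-_{\tau y,\tau y'}=\Gr^+_{yy'}\qquad(y,y'\in Y).
\end{equation}
We keep the notation from the proof of Proposition~\ref{prop:switch}. Let $V_a$ be spanned by $Z_a$, the vector $a$, and the vectors that are supported on the loads attached to $A$ in step 1 and change sign under the flip of $A$. Define $V_b$ in the same way, and put $V_0=(V_a\oplus V_b)^\perp$. These three spaces are mutually orthogonal and invariant under $L_\pm$ and $J$. Each Green matrix is therefore a sum of three parts.

Consider $V_0$ first. It is preserved by $\tau$, which exchanges $Z_a$ and $Z_b$. The formulas for the edges in the proof of Proposition~\ref{prop:switch} show that $L_+-L_-$ has range in $Z+\langle a,b\rangle$. The same is true of $\tau L_+\tau-L_-$, whose block $Y\times Y$ is zero. Both matrices are symmetric, so they vanish on $V_0$. Hence the part $\Gr^0$ of the Green matrix that comes from $V_0$ is the same in both states and commutes with $\tau$.

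On $V_a$, apply \eqref{eq:schur} with the second block spanned by $a$, and do the same on $V_b$ with $b$. The restrictions of $-La$ and $-Lb$ to $Y$ are $p_a$ and $2p_b$. Let $Q^\eta$ be the inverse of $(L_Y+zI)|_Z$ in state $\eta$, extended by zero on $Z^\perp$. By \eqref{eq:potential}, on $Y\times Y$ we have
\begin{equation}\label{eq:split}
\Gr^\eta=\Gr^0+Q^\eta+\frac{1}{s_a}(\alpha\varphi)(\alpha\varphi)^\top+\frac{4}{s_b}(\beta\varphi)(\beta\varphi)^\top,
\end{equation}
where $s_a$ and $s_b$ are the values at $a$ and $b$ of the quadratic forms of the two Schur complements. Each is obtained from the quadratic form of $L+zI$ by subtracting the term from $Y$, given by \eqref{eq:kappa}, and the term from the loads of step 1:
\begin{align*}
s_a&=2(D_A+z)+2(1-\eta)-(\kappa-2\eta)-2t\,g_{X_3},\\
s_b&=4(D_B+z)+8(1+\eta)-4(\kappa+2\eta)-8t'g_{X_4}.
\end{align*}
Neither depends on $\eta$. By \eqref{eq:relations} and step 2,
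\[
s_a-\frac{s_b}4=2D_A-D_B+z-2\bigl(t\,g_{X_3}-t'g_{X_4}\bigr)=0 .
\]
So $\tau$ exchanges the last two terms of \eqref{eq:split}. Since also $\tau Q^+\tau=Q^-$, the claim \eqref{eq:tau} follows.

Now partition the vertices into the orbits of the group generated by the two flips. This group acts by automorphisms, so the hypothesis of Lemma~\ref{lem:criterion} holds within each of $G_+$ and $G_-$. It remains to compare the two graphs on a block indexed by two orbits. If one of the orbits lies outside $Y$, the blocks are equal by Proposition~\ref{prop:switch}. If both lie in $Y$, the blocks correspond under $\tau$ by \eqref{eq:tau}, and $\tau$ maps every orbit to itself. By Lemma~\ref{lem:criterion}, $G_+$ and $G_-$ are not distinguished.
\end{proof}

\begin{example}[a pair on $471$ vertices]\label{ex:471}
For $k=1$ we have $z=0$, and much smaller data suffice. Let $w=3$ and $D=21$, and let $\mathcal X$ consist of twelve one-vertex loads with $\theta_X=4$ and $\sigma_X=1$. Then \eqref{eq:data} holds, because $12\cdot\frac74=21=12+6+3$. Steps 1 and 3 above can be omitted.

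The switch has $6$ terminals, $24$ vertices in $U\cup U'$, $288$ vertices in loads and $3$ padding vertices. Here $D_A=6+144=150$, so step 2 adds $150$ vertices adjacent to $B$. The resulting graphs have $471$ vertices, with $1900$ and $1899$ edges, and the resistance test does not distinguish them.

The function $\varphi$ equals $1/6$ on $U\cup U'$ and $7/24$ on the loads, so $\kappa=84$ and $s_a=218$. The two vertices of $A$ are at resistance $4/s_a=2/109$ in both graphs, although they are adjacent only in $G_-$.
\end{example}

\section{How much a colour class can hide}\label{sec:far}

We now place a switch on every pair of indices. The symmetry of this arrangement takes the place of the computation of $s_a$ and $s_b$.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Take vertices $a_1,\dots,a_q,b_1,\dots,b_q$. For each pair $i<j$ add a copy of the switch given by Corollary~\ref{cor:data}, with its own interior and padding vertices, and with
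\[
A_+=\{a_i\},\qquad A_-=\{a_j\},\qquad B_+=\{b_i\},\qquad B_-=\{b_j\}.
\]
In $G_F$ this switch is in state $-1$ if $a_ia_j$ is an edge of $F$, and in state $1$ otherwise. The graph $G_F$ is connected. Part (i) holds with
\[
c=2w+4w\sum_{X\in\mathcal X}|T_X|\le4wD,
\]
the number of interior neighbours of a terminal in one switch.

A permutation $\pi$ of $\{1,\dots,q\}$ acts on the common vertex set. It sends the switch of $i<j$ to the switch of $\{\pi(i),\pi(j)\}$, keeping the labels if $\pi(i)<\pi(j)$ and negating both coordinates otherwise. Let $\bar\tau$ exchange $a_i$ with $b_i$ for all $i$, act as $\tau$ on every interior, and fix the padding vertices. Then $\pi$ maps $G_F$ to $G_{\pi F}$, and $\bar\tau$ maps $G_F$ to $G_{\overline F}$, where $\overline F$ is the complement of $F$. Let $\Gamma$ be the group generated by these maps. We verify the hypothesis of Lemma~\ref{lem:criterion} for its orbits.

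Fix a vertex $v$ and an orbit $C'$. We claim that $\Gr_{vv}$ and $\ms{\Gr_{vu}:u\in C'}$ do not depend on $F$. If $v$ lies in no interior, then by Proposition~\ref{prop:switch} its entire row is independent of $F$.

Suppose instead that $v$ has label $(\alpha,\beta)$ in the interior of the switch of $\{i,j\}$. By the same proposition, its row depends only on the state of that switch. Take the element $\bar\tau$ if $\alpha=\beta$, and the product of $\bar\tau$ with the transposition $(i\,j)$ if $\alpha=-\beta$. This element of $\Gamma$ fixes $v$, preserves $C'$, and maps $G_F$ to a graph of the family in which that switch has the opposite state. The claim follows.

Since $\Gamma$ permutes the graphs $G_F$, the same data are also independent of the choice of $v$ within its orbit. Lemma~\ref{lem:criterion} now gives (ii), because $a_1,\dots,a_q$ lie in one orbit.
\end{proof}

For $k=1$, the data of Example~\ref{ex:471} give $c=150$.

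\section{Constant diagonals and the degree}\label{sec:diagonal}

We prove Theorem~\ref{thm:diagonal} by solving a weighted problem and then removing the weights. The two degrees arise as in \cite[Proposition~5.5]{KH}: some vertices are blown up into cliques and the others into independent sets.

\subsection{Removing the weights}

\begin{lemma}\label{lem:weights}
Let $W$ be a symmetric matrix with rational entries in $[0,1]$ and diagonal entries in $\{0,1\}$. Suppose that its rows are permutations of one another and have sum $2$, that $2$ is a simple eigenvalue, and that $\bigl((2I-W)^\dagger\bigr)^j$ has constant diagonal for $1\le j\le k$. Then for some $N$ there is a connected simple graph whose degrees are the numbers $2N-W_{ii}$ and in which $(\Lp)^j$ has constant diagonal for $1\le j\le k$.
\end{lemma}

\begin{proof}
Let $q$ be a common denominator of the entries. Let $E$ be the set of pairs $e=\{i,i'\}$ whose weight $W_e=W_{ii'}$ lies strictly between $0$ and $1$, and put $N=q^{|E|}$. Define a symmetric $0/1$ matrix $\widehat W$, indexed by the pairs $(i,x)$ with $x\in\Z_q^E$, as follows. If $W_{ii'}\in\{0,1\}$, the entry at $(i,x),(i',y)$ is $W_{ii'}$. If $e=\{i,i'\}\in E$, that entry is $1$ exactly when $x_e+y_e\in\{1,\dots,qW_e\}$ modulo $q$.

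The row sums of $\widehat W$ are $2N$. Replacing its diagonal by zeros gives a simple graph with the stated degrees and with Laplacian $L=2NI-\widehat W$. Write
\[
\widehat W=W\otimes J_N+\sum_{e\in E}K_e,
\]
where $K_e$ is supported on the two blocks belonging to $e$. Within such a block, each row of $K_e$ is a function of $y_e$ alone and has mean zero. The product of any two distinct summands is therefore zero. In particular, the nonzero eigenvalues of $\widehat W$ are those of the summands. Since $\|K_e\|\le N$, the eigenvalue $2N$ is simple, and the graph is connected.

Fix $j\le k$ and put $f(x)=(2N-x)^{-j}-(2N)^{-j}$, where the first term is read as $0$ at $x=2N$. As $f(0)=0$,
\[
(\Lp)^j=(2N)^{-j}I+f(NW)\otimes\frac{J_N}{N}+\sum_{e\in E}f(K_e).
\]
The first two terms have constant diagonal, the second by hypothesis.

For $e=\{i,i'\}$, the matrix $K_e$ is preserved by exchanging $i$ with $i'$. It is also preserved by translating the two copies of $\Z_q^E$ by opposite amounts. So the diagonal of $f(K_e)$ is constant on $e\times\Z_q^E$ and zero elsewhere. The constant depends only on $W_e$, because pairs of equal weight give matrices that differ by a relabelling. Every row of $W$ contains the same multiset of weights, so $\sum_ef(K_e)$ has constant diagonal too.
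\end{proof}

\subsection{Proof of Theorem~\ref{thm:diagonal}}

We join two weighted Cayley graphs, one with loops and one without. The loops create a discrepancy between the two diagonals. We cancel it with small eigenvalues whose multiplicities can be chosen by solving linear equations.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
It suffices to find a matrix $W$ as in Lemma~\ref{lem:weights} with both $0$ and $1$ on its diagonal. We first choose the parameters. The rational functions
\[
\Phi_j(\lambda)=(1-\lambda)^{-j}+2(1+\lambda/2)^{-j}-(1+\lambda)^{-j}-2(1-\lambda/2)^{-j}\qquad(1\le j\le k)
\]
have poles of different orders at $\lambda=1$, so they are linearly independent. Hence there are rational numbers $\lambda_1,\dots,\lambda_k\in(0,k^{-2})$ for which the matrix $(\Phi_j(\lambda_i))$ is invertible. Choose rational numbers $c_{il}$ such that
\begin{equation}\label{eq:cil}
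\sum_{i=1}^kc_{il}\Phi_j(\lambda_i)=
\begin{cases}-6\cdot2^{k^2}(1-3^{-j})&\text{if }j=l,\\0&\text{otherwise}\end{cases}
\qquad(1\le j,l\le k).
\end{equation}
Let $1/\varepsilon\ge2$ be an integer divisible by the numerators of all nonzero $c_{il}$. For $t=(i,l)\in\mathcal T=\{1,\dots,k\}^2$, put $\lambda_t=\lambda_i$ and write
\[
c_{il}\,\varepsilon^l=\sigma_t/s_t,
\]
where $\sigma_t\in\{0,\pm1\}$ and $s_t$ is a positive integer. Note that $\Lambda=\sum_t\lambda_t<1$.

Let $s=\prod_ts_t$, and let $H_t$ be the subgroup of $\Z_s$ of order $s_t$. On the abelian group $\Gamma_0=\{\pm1\}^{\mathcal T}\times\Z_3\times\Z_s$ define
\[
\omega_\pm(\xi,p,h)=\sum_{t\in\mathcal T}\frac{\lambda_t\,(1\pm\sigma_t\xi_t)}{2^{k^2+1}s_t}\,[p\ne0]\,[h\in H_t],
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Both functions are nonnegative, invariant under inversion and zero at the identity, and both have sum $\Lambda$. They take the same multiset of values, as one sees by negating $\xi$.

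We compare their Fourier coefficients $\widehat\omega_\pm(\chi)=\sum_\gamma\omega_\pm(\gamma)\chi(\gamma)$. These agree unless, for some $t$, the character $\chi$ restricts to $\xi\mapsto\xi_t$ on the first factor and is trivial on $H_t$. In that case $\widehat\omega_\pm(\chi)$ equals $\pm\sigma_t\lambda_t$ if $\chi$ is trivial on $\Z_3$, and $\mp\sigma_t\lambda_t/2$ if not. Therefore
\begin{equation}\label{eq:average}
\begin{split}
\frac1{|\Gamma_0|}\sum_\chi\Bigl((1-\widehat\omega_+(\chi))^{-j}-(1-\widehat\omega_-(\chi))^{-j}\Bigr)
&=\sum_{t\in\mathcal T}\frac{\sigma_t\Phi_j(\lambda_t)}{3\cdot2^{k^2}s_t}\\
&=-2(1-3^{-j})\,\varepsilon^j
\end{split}
\end{equation}
for $1\le j\le k$, the last step by \eqref{eq:cil}.

Now let $\Gamma=\Z_2^2\times\Gamma_0$. Define $u_\pm$ on $\Z_2^2$ by
\[
u_+(0,0)=u_-(1,0)=1,\qquad u_+(1,0)=u_-(0,0)=0,\qquad u_\pm(x,1)=\frac{1-\varepsilon}2,
\]
and put
\[
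w_\pm(x,y,\gamma)=[\gamma\text{ is the identity}]\,u_\pm(x,y)+\frac\varepsilon4\,\omega_\pm(\gamma).
\]
The matrix $W$ is indexed by two copies $\Gamma_+$ and $\Gamma_-$ of $\Gamma$. Inside $\Gamma_\pm$ its entry at $g,g'$ is $w_\pm(g^{-1}g')$, and all entries between the copies equal $\varepsilon(1-\Lambda)/|\Gamma|$.

This matrix is symmetric, with rational entries in $[0,1]$. Its diagonal is $1$ on $\Gamma_+$ and $0$ on $\Gamma_-$. Its rows are permutations of one another, with sum $(2-\varepsilon)+\varepsilon\Lambda+\varepsilon(1-\Lambda)=2$. The entries between the copies are positive, so $2$ is a simple eigenvalue.

By translation invariance, the diagonal of $\bigl((2I-W)^\dagger\bigr)^j$ is constant on each copy. The two-dimensional space of vectors that are constant on each copy contributes equally to the two values. Every nontrivial character of $\Gamma$, placed on $\Gamma_\pm$, is an eigenvector of $2I-W$. Its eigenvalue is
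\begin{itemize}[leftmargin=2em,itemsep=1pt]
\item $2\mp1$ if it is nontrivial in $x$, which is the case for half of all characters;
\item $2-\varepsilon$ if it is trivial in $x$ and nontrivial in $y$;
\item $\varepsilon(1-\widehat\omega_\pm(\chi))$ if it is trivial in $x$ and $y$ and restricts to $\chi$ on $\Gamma_0$.
\end{itemize}
Each character has weight $1/|\Gamma|$ in a diagonal entry, and the trivial character contributes nothing to \eqref{eq:average}. The value on $\Gamma_+$ minus the value on $\Gamma_-$ is thus
\[
\frac12(1-3^{-j})+\frac{\varepsilon^{-j}}4\cdot\bigl(-2(1-3^{-j})\,\varepsilon^j\bigr)=0\qquad(1\le j\le k).
\]
Lemma~\ref{lem:weights} now gives the required graph, with degrees $2N-1$ and $2N$.
\end{proof}

\section{Consequences and open problems}\label{sec:consequences}

\begin{itemize}[leftmargin=2em,itemsep=2pt]
\item \emph{Comparison with colour refinement.} The graph $K_{3,3}$ has nonzero resistances $5/9$ and $2/3$, while the triangular prism has an edge of resistance $3/5$. Both are cubic on six vertices, so $1$-WL does not separate them. Together with Theorem~\ref{thm:existence}, this shows that the $[k]$-harmonic test and $1$-WL are incomparable on connected simple graphs for every $k$.
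\item \emph{Graph transformers.} The test bounds the distinguishing power of the Graphormer-GD architecture \cite{ZLWH}; see \cite[Theorem~3.2]{FBWN}. A network of this type, with constant initial features and the first $k$ harmonic distances as its positional encoding, therefore cannot count edges, whatever its depth and width. The proof of Lemma~\ref{lem:criterion} applies to any encoding that is a function of $\Gr_{uu}$, $\Gr_{uv}$ and $\Gr_{vv}$, so supplying the entries of $\Lp,\dots,(\Lp)^k$ does not help.
\item \emph{Resistance moments.} When $\Lp$ has constant diagonal, $\sum_ur_{uv}^2$ differs from $4\bigl((\Lp)^2\bigr)_{vv}$ by a constant. For $k\ge2$ this second moment is thus the same at all vertices of the non-regular graph in Theorem~\ref{thm:diagonal}, contrary to \cite[Conjecture~7.6]{KH}.
\end{itemize}

\paragraph{Open questions.}
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
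\item \emph{Number of harmonic distances.} Let $k(n)$ be the least $k$ for which the $[k]$-harmonic test distinguishes every pair of connected $n$-vertex graphs that $1$-WL distinguishes. Theorem~\ref{thm:existence} gives $k(n)=\Omega(\sqrt{n/\log n})$, and \cite[Theorem~4.6]{FBWN} gives $k(n)\le2n$. What is its order of growth?
\item \emph{Ratio of degrees.} What is the best constant in Theorem~\ref{thm:forced}(ii)? It lies between $151/150$ and $1+\sqrt2$.
\item \emph{Constant diagonals.} The graphs of Theorem~\ref{thm:diagonal} are very large, and their degrees differ by one. Are there examples of order polynomial in $k$? For a fixed $k\ge2$, can the degrees differ by an arbitrarily large amount?
\end{enumerate}

\end{document}
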